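\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bl}{\mathbb{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Maxwellian bounds without loss for all derivatives]
{Maxwellian bounds without loss for all derivatives of solutions to the homogeneous Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the space homogeneous Boltzmann equation in dimension $n\geq2$ with kernel $|u|^{\alpha}h(\hat u\cdot\sigma)$, where $\alpha>-n$ and $h$ is only integrable. We prove that if a solution stays below a multiple of $e^{-r|\xi|^2}$, then bounds for its derivatives of order $k$ by multiples of $(1+|\xi|^2)^{k/2}e^{-r|\xi|^2}$ propagate uniformly in time, with the same exponent $r$. The constants are controlled in $k$, so that analytic and Gevrey bounds propagate as well. For $0\leq\alpha\leq2$ we give a value of $r$ in terms of the initial datum. It is optimal up to a constant factor when $h$ is bounded below, and it equals the initial exponent when the initial tail has small amplitude. Finally, for $0<\alpha\leq1$ we show that the factorial growth of the constants cannot be improved.
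\end{abstract}
\maketitle

\section{Introduction}

The propagation of Gaussian decay by the space homogeneous Boltzmann equation was first understood in $L^1$. For hard spheres it is due to Bobylev \cite{Bo}, whose method was developed in \cite{BGP,ACGM}. Gamba, Panferov and Villani \cite{GPV} obtained pointwise Maxwellian bounds for cutoff hard potentials, and Bobylev and Gamba \cite{BG} treated pseudo-Maxwell molecules.

Alonso and Gamba \cite[Theorem 1]{AG} extended the pointwise bounds to derivatives. Write $M_r=e^{-r|\xi|^2}$ and $\br\xi=(1+|\xi|^2)^{1/2}$. They showed that if $|\partial^\nu f_0|\leq C\br\xi^{|\nu|}M_{r_0}$ for all $\nu\leq\eta$, then
\begin{equation}\label{AGbound}
\sup_{t\geq0}|\partial^\nu f(t,\xi)|\leq K_\eta\br\xi^{|\nu|}M_r(\xi),\qquad\nu\leq\eta,
\end{equation}
for some $r\leq r_0$. They assume $0<\alpha\leq1$, together with a monotonicity condition and a pointwise growth condition on the angular kernel. Their argument may lower $r$ at each order of differentiation, and it does not estimate the growth of $K_\eta$. Later, Alonso, Gamba and Taskovi\'c \cite{AGT} propagated exponentially weighted $L^p$ and $H^k$ norms for $0\leq\alpha\leq2$ and every integrable angular kernel, again with a smaller exponent.

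In \cite{GPV,AG,AGT} the bounds are deduced from weighted $L^1$ estimates. This route cannot reach the exact decay rate, since $f/M_r$ is not integrable when $f$ behaves like $M_r$. Interpolation with the Sobolev bounds of Mouhot and Villani \cite{MV} does not reach it either, and it uses more derivatives of the datum than it returns. As for estimates of all orders at once, Ukai \cite{Uk} constructed local solutions in Gevrey classes. Desvillettes, Furioli and Terraneo \cite{DFT} propagated Gevrey regularity uniformly in time for Maxwell molecules, without velocity weights.

Here we prove that differentiation costs nothing in the exponent: \eqref{AGbound} holds for every $r\leq r_0$ for which it holds with $\eta=0$, the endpoint included. This is true for all $\alpha>-n$ and all integrable angular kernels, with constants that respect every Gevrey class down to the analytic one. We then estimate the best exponent and show that the growth of the constants is sharp.

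The proof works in $L^\infty$, on the quotient $f/M_r$. As in \cite{MV}, regularity of the gain operator is used to absorb the terms of highest order. That regularity was discovered by Lions \cite{Li}, and its derivation from the Radon transform is due to Wennberg \cite{We}. What we need is a version for bounded functions without decay, uniform in $\xi$. It holds at the length scale $1/\br\xi$, which matches the factor $\br\xi^{|\nu|}$ in \eqref{AGbound}.

Section 2 contains the statements. The inequalities for the collision operator are in section 3, and the main result, Theorem~\ref{T1}, is proved in section 4. Section 5 deals with the value of the exponent and section 6 with the sharpness of the constants. Appendix A lists the classical results that we use.

\section{Preliminaries and Main Result}

Let $n\geq2$ and consider
\begin{equation}\label{BE}
\partial_tf=Q(f,f)=Q^+(f,f)-f\,L(f),\qquad f(0,\cdot)=f_0,
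\end{equation}
where
\[
Q^+(f,g)=\int_{\R^n}\int_{S^{n-1}}f'g'_*\,B\,d\sigma d\xi_*,\qquad
L(g)=\int_{\R^n}g_*|u|^\alpha d\xi_* .
\]
Here $u=\xi-\xi_*$, primes and stars indicate evaluation at the corresponding velocities, and
\begin{equation}\label{xy}
\xi'=\xi+x,\quad\xi'_*=\xi+y,\qquad x=\tfrac12(|u|\sigma-u),\quad y=-\tfrac12(|u|\sigma+u).
\end{equation}
Thus $x\cdot y=0$ and $\xi_*=\xi+x+y$. The standing assumption on the kernel is
\[
B=|u|^\alpha h(\hat u\cdot\sigma),\qquad\alpha>-n,\qquad h\geq0,\qquad
\|h\|:=\int_{S^{n-1}}|h(\hat u\cdot\sigma)|\,d\sigma=1 .
\]
Solutions are nonnegative, have unit mass, and satisfy \eqref{BE} in time-integrated form. Derivatives are weak derivatives, and pointwise inequalities hold almost everywhere. For multi-indices, $\nu\leq\eta$ means $\nu_i\leq\eta_i$ for all $i$.

\begin{Definition}
Given $r>0$, set $w_0=1$,
\[
w_k(\xi)=\Big(1+\frac{r|\xi|^2}{k}\Big)^{k/2}\quad(k\geq1),\qquad
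\|G\|_k=\|G/w_k\|_{L^\infty}.
\]
\end{Definition}
For fixed $k$ the weight $w_k$ is comparable to $\br\xi^k$. As $k\to\infty$ it increases to $M_r^{-1/2}$.

\begin{Theorem}\label{T1}
Let $0<T\leq\infty$ and let $f$ be a solution on $[0,T)$ with $f\leq KM_r$. Let $\eta$ be a multi-index, let $A\geq1$ and $s\geq1$, and suppose that
\begin{equation}\label{hyp}
|\partial^\nu f_0|\leq KA^{|\nu|}(|\nu|!)^s\,w_{|\nu|}M_r\qquad\text{for all }\nu\leq\eta .
\end{equation}
Then, for $0\leq t<T$,
\begin{equation}\label{concl}
|\partial^\nu f(t)|\leq K(CA)^{|\nu|}(|\nu|!)^s\,w_{|\nu|}M_r\qquad\text{for all }\nu\leq\eta ,
\end{equation}
where $C$ depends only on $n,\alpha,h,r$ and $K$.
\end{Theorem}

For $0\leq\alpha\leq2$ the hypothesis $f\leq KM_r$ can be checked on the datum. In this range $f$ denotes the global solution of Theorem~\ref{TA}.

\begin{Definition}
An exponent $r>0$ is admissible if $\sup_{t\geq0}\|f(t)/M_r\|_{L^\infty}<\infty$. We also set
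\[
\Theta=\inf\Big\{\theta>0:\int_{\R^n}f_0\,e^{|\xi|^2/\theta}d\xi\leq2\Big\}.
\]
\end{Definition}

\begin{Theorem}\label{T2}
Let $0\leq\alpha\leq2$, and let $f_0$ have unit mass, zero momentum and finite energy.
\begin{itemize}
\item[(a)] There is $\eps_*=\eps_*(n,\alpha,h)>0$ such that $r$ is admissible whenever $f_0/M_r\in L^\infty$ and
\begin{equation}\label{crit}
\int_{\R^n}\big(f_0-\eps_*r^{n/2}M_r\big)_+\,e^{r|\xi|^2/\eps_*}d\xi\leq2 .
\end{equation}
In particular, if $f_0/M_{r_0}\in L^\infty$, then $\min\{r_0,\eps_*/\Theta\}$ is admissible.
\item[(b)] If $h(z)+h(-z)\geq h_0>0$, then every admissible $r$ satisfies $r\leq C/\Theta$, with $C=C(n,\alpha,h_0)$.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{C1}
In the setting of Theorem~\ref{T2}, suppose that $|\partial^\nu f_0|\leq C\br\xi^{|\nu|}M_{r_0}$ for $\nu\leq\eta$. For $r\leq r_0$, the bound \eqref{AGbound} holds if and only if $r$ is admissible. It always holds with $r=\min\{r_0,\eps_*/\Theta\}$, which does not depend on $\eta$. It holds with $r=r_0$ if $r_0$ satisfies \eqref{crit}.
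\end{Corollary}

Indeed, for finitely many $\nu$ the hypothesis \eqref{hyp} holds with $s=1$ and $A$ large.

\begin{Theorem}\label{T3}
Let $0<\alpha\leq1$. There is a polynomial $P$ such that $f_0=P(|\xi|^2)e^{-|\xi|^2}$ is positive, has unit mass, and gives a solution with
\[
\limsup_{k\to\infty}\Big(\frac1{k!}\,\sup_{t\geq0}\|\partial_1^kf(t)\|_{L^1}\Big)^{1/k}>0 .
\]
\end{Theorem}

\noindent\emph{Remarks:}
\begin{itemize}
\item If \eqref{hyp} holds for all $\nu$, then $f$ stays in the Gevrey class of order $s$, uniformly in time. For $s=1$ its radius of analyticity stays above $c/A$.
\item By Cauchy's estimate on polydiscs of radius $\sqrt{|\nu|}$, the datum in Theorem~\ref{T3} satisfies \eqref{hyp} for all $\nu$, with $s=1/2$ and any $r<1$. Hence Theorem~\ref{T1} is false for every $s<1$. The power $\br\xi^{|\nu|}$ cannot be lowered either, as the stationary Maxwellian shows.
\item Condition \eqref{crit} allows tails of exact order $M_r$. An example is the mixture $(1-\eps)(r_1/\pi)^{n/2}M_{r_1}+\eps(r/\pi)^{n/2}M_r$ with $\eps$ and $r/r_1$ small. All its derivatives keep the exponent $r$ for all time, although $f_0/M_r\notin L^1$.
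\item In general one cannot take $r=r_0$. Consider a smooth compactly supported datum with energy at most $5$ and mass $R^{-2}$ in $\{R\leq|\xi|\leq2R\}$. Every $r_0$ is allowed, but $\Theta\geq R^2/\log(2R^2)$. For hard spheres, part (b) forces $r\leq CR^{-2}\log R$.
\item We determine the best admissible exponent only up to a constant factor. For $\alpha\notin[0,2]$, the bound $f\leq KM_r$ remains a hypothesis.
\end{itemize}

\section{Sharp pointwise inequalities for the collision operator}

In this section $M=M_r$. Constants $C$ depend on $n,\alpha,h,r$, and constants $C_\eps$ also depend on $\eps$. None depends on the orders $j,l,k$. We write $\Bl(\xi,\rho)$ for a ball, fix $\beta\in(0,\frac12]$ with $\beta<n+\alpha$, and often use
\begin{equation}\label{conv}
\int_{\R^n}M_*^{1/4}|u|^\gamma d\xi_*\leq C_\gamma\br\xi^\gamma,\qquad\gamma>-n .
\end{equation}

\begin{Lemma}\label{L1}
Let $k\geq1$, $j+l\leq k$ and $|\nu|=k$. Then
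\begin{itemize}
\item[(a)] $w_j(\xi')w_l(\xi'_*)\leq w_k(\xi)M_*^{-1/2}$ and $w_jw_l\leq2^{k/2}w_k$;
\item[(b)] $\br\xi w_{k-1}\leq C\sqrt k\,w_k$ and $|\nabla\log w_k|\leq\sqrt{rk}$;
\item[(c)] $|\partial^\nu M^{\pm1}|\leq C^kk!\,w_kM^{\pm1}$, and $|\partial^\nu M(\xi+z)|\leq Ck!\,M(\xi)^{3/4}$ for $|z|\leq1$.
\end{itemize}
\end{Lemma}
\begin{proof}
For $a,b\geq0$, concavity of the logarithm gives
\[
(1+a/j)^j(1+b/l)^l\leq(1+(a+b)/k)^k\leq(1+a/k)^ke^b ,
\]
where a factor with exponent zero is read as $1$. With conservation of energy this gives (a). For (b), use $w_{k-1}\leq e^{1/2}w_k(1+r|\xi|^2/k)^{-1/2}$ and direct differentiation. Finally, Cauchy's estimate on a polydisc of radius $\rho\leq1$ gives
\[
|\partial^\nu M^{\pm1}|\leq k!\,\rho^{-k}e^{2r\sqrt n\rho|\xi|+rn}M^{\pm1}.
\]
The choices $\rho=(1+r|\xi|^2/k)^{-1/2}$, for which $\rho|\xi|\leq\sqrt{k/r}$, and $\rho=1$ prove (c).
\end{proof}

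Define $\Gamma=\Gamma^+-\Gamma^-$ by
\[
\Gamma^+(m;F,G)=\iint m_*F'G'_*\,B\,d\sigma d\xi_*,\qquad\Gamma^-(m;F,G)=F\,L(mG).
\]
These forms commute with simultaneous translation of their three arguments. Since $M'M'_*=MM_*$, we have $Q(MF,MG)=M\,\Gamma(M;F,G)$. Lemma~\ref{L1}(a) and \eqref{conv} give, for $j+l\leq k$,
\begin{equation}\label{basic}
|\Gamma^\pm(m;F,G)|\leq C\,\|m/M^{3/4}\|_{0}\,\|F\|_j\|G\|_l\,\br\xi^\alpha w_k .
\end{equation}

The next lemma replaces the kernel by a regular one. The measure $d\Sigma$ on $\{x\cdot y=0\}$ is that of the Carleman representation \eqref{Carl}.

\begin{Lemma}\label{L2}
For each $\eps>0$ there are $N\geq1$ and a $C^1$ function $a(\xi,x,y)$, bounded together with its gradient and supported in
\begin{equation}\label{supp}
|\xi+x+y|\leq N,\qquad|x_1|,|y_1|\geq\br\xi/N,\qquad|x|,|y|\leq N\br\xi,
\end{equation}
such that
\[
\Gamma_a(F,G)(\xi)=\br\xi^{\alpha+2-n}\int a(\xi,x,y)F(\xi+x)G(\xi+y)\,d\Sigma(x,y)
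\]
satisfies, for all $j,l\geq0$,
\[
|\Gamma^+(M;F,G)-\Gamma_a(F,G)|\leq\eps\,\|F\|_j\|G\|_l\,\br\xi^\alpha w_{j+l}.
\]
\end{Lemma}
\begin{proof}
Let $\tilde h\in C^1[-1,1]$ and $0<\kappa<1$. Let $0\leq\varphi\leq1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\rho=(|x|^2+|y|^2)^{1/2}$ and
\begin{gather*}
\chi=\varphi(\kappa|\xi+x+y|)\,\varphi\Big(\frac{\kappa\rho}{3\br\xi}\Big)
\Big(1-\varphi\Big(\frac{x_1}{\kappa\br\xi}\Big)\Big)
\Big(1-\varphi\Big(\frac{y_1}{\kappa\br\xi}\Big)\Big),\\
a=2^{n-1}\Big(\frac{\rho}{\br\xi}\Big)^{\alpha+2-n}M(\xi+x+y)\,
\tilde h\Big(\frac{|y|^2-|x|^2}{\rho^2}\Big)\chi .
\end{gather*}
Then $a$ has the stated regularity and support, with $N=6/\kappa$. On $\{x\cdot y=0\}$ we have $\rho=|u|$, and the second factor of $\chi$ equals $1$ wherever the first is nonzero. By \eqref{Carl}, $\Gamma_a$ is $\Gamma^+(M;\cdot,\cdot)$ with $h$ replaced by $\tilde h\chi$.

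By Lemma~\ref{L1}(a) it remains to bound $\iint M_*^{1/2}|u|^\alpha|h-\tilde h\chi|\,d\sigma d\xi_*$. The condition $|x_1|\leq2\kappa\br\xi$ confines $\sigma_1$ to an interval of length $8\kappa\br\xi/|u|$. It therefore confines $\sigma$ to a set of measure at most $C(\kappa\br\xi/|u|)^\beta$. The same holds for $y_1$. By \eqref{conv} the integral is at most
\[
C\Big(\|h-\tilde h\|+\sup|\tilde h|\,\big(\kappa^\beta+e^{-r/(4\kappa^2)}\big)\Big)\br\xi^\alpha .
\]
Choose first $\tilde h$ and then $\kappa$.
\end{proof}

Let $\Pi(\xi,q)$ be the hyperplane through $\xi$ orthogonal to $q-\xi$. With $p=\xi+x$ and $q=\xi+y$ we can write
\begin{equation}\label{plane}
\begin{gathered}
\Gamma_a(F,G)(\xi)=\br\xi^{\alpha+1-n}\int_{\R^n}G(q)\,\cT_q[b(\xi,\cdot,q)F](\xi)\,dq,\\
\cT_q[\phi](\xi)=\int_{\Pi(\xi,q)}\phi(p)\,dp,
\end{gathered}
\end{equation}
where $b(\xi,p,q)=a(\xi,p-\xi,q-\xi)\br\xi/|q-\xi|$. The function $b$ is bounded and Lipschitz, and it vanishes unless $p\in\Bl(\xi-q,N)$.

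Only a thin set of $q$ contributes to \eqref{plane}. Since $x\cdot y=0$, on the support we have
\[
\big|\,|q-\xi/2|^2-|\xi|^2/4\,\big|=|q\cdot y|=|\xi_*\cdot y|\leq N^2\br\xi .
\]
Hence $q$ lies in the shell
\[
S(\xi)=\big\{q:\big|\,|q-\xi/2|-|\xi|/2\,\big|\leq3N^2\big\},
\]
which is covered by $C_\eps\br\xi^{n-1}$ unit balls. This number cancels the factor $\br\xi^{1-n}$ in \eqref{plane}.

For $0<\delta\leq1$ we measure regularity in the direction $e_1$ by
\[
\Omega(F,\delta)=\sup_{\xi_0\in\R^n}\ \sup_{|\tau|\leq\delta/\br{\xi_0}}\ \int_{\Bl(\xi_0,1)}|F(\xi+\tau e_1)-F(\xi)|\,d\xi .
\]

\begin{Lemma}\label{L3}
There is a nondecreasing function $\omega$, depending only on $n,\alpha,h,r$, such that $\omega(\delta)\to0$ as $\delta\to0$ and
\[
\Omega\big(\br\xi^{-\alpha}\Gamma^+(M;F,G),\delta\big)\leq\omega(\delta)\|F\|_0\|G\|_0 .
\]
\end{Lemma}
\begin{proof}
Let $|F|,|G|\leq1$. By Lemma~\ref{L2} it suffices to treat $\Gamma_a$ for fixed $\eps$. Fix $\xi_0$, put $R=\br{\xi_0}$, and let $|\tau|\leq\delta/R$. The union of the shells $S(\xi)$, $\xi\in\Bl(\xi_0,2)$, has measure at most $C_\eps R^{n-1}$. The increment of the factor $\br\xi^{1-n}$ therefore contributes at most $C_\eps\delta$, and it is enough to show that
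\[
I=\int_{\Bl(\xi_0,1)}|U(\xi+\tau e_1)-U(\xi)|\,d\xi,\qquad U(\xi)=\cT_q[b(\xi,\cdot,q)F](\xi),
\]
tends to zero with $\delta$, uniformly in $\xi_0,q,\tau$ and $F$.

Let $\delta\leq\ell\leq1/(4N)$. Cover $\Bl(\xi_0,1)$ by $C\ell^{-n}$ balls $\Bl(\bar\xi,\ell)$ centered in it. On $\Bl'=\Bl(\bar\xi,2\ell)$ we have
\[
|U-\cT_q[\phi]|\leq C_\eps\ell,\qquad\phi=b(\bar\xi,\cdot,q)F .
\]
Here $|\phi|\leq C_\eps$, and $\phi$ is supported in $\Bl(p_0,N)$ with $p_0=\bar\xi-q$. We may assume $\phi\neq0$. Then \eqref{supp} gives $R/C_\eps\leq|\xi-q|\leq C_\eps R$ on $\Bl'$.

We need two bounds for a function $\psi$ supported in $\Bl(p_0,N+1)$. In polar coordinates $\xi=q+\rho\theta$ we have $\cT_q[\psi](\xi)=\mathcal R\psi(\theta,q\cdot\theta+\rho)$, where $\mathcal R$ is the Radon transform. Since $d\xi=\rho^{n-1}d\rho\,d\theta$, \eqref{Radon} yields
\begin{equation}\label{high}
\int_{\Bl'}|\cT_q[\psi]|^2d\xi\leq C_\eps R^{n-1}\int_{\R^n}|\hat\psi(\zeta)|^2|\zeta|^{1-n}d\zeta .
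\end{equation}
Also, $\cT_q[\psi](\xi)$ is the Radon transform of $\psi(p_0+\cdot)$ at $(\theta,(\xi-p_0)\cdot\theta)$. That transform has Lipschitz constant at most $C_\eps\|\nabla\psi\|_{L^\infty}$. On $\Bl'$ we have $|\nabla_\xi\theta|\leq C_\eps/R$ and $|\xi-p_0|\leq C_\eps R$. Therefore
\begin{equation}\label{low}
|\nabla\cT_q[\psi]|\leq C_\eps\|\nabla\psi\|_{L^\infty}\quad\text{on }\Bl' .
\end{equation}

Take $\varrho\in C_c^\infty(\Bl(0,1))$ with integral $1$ and vanishing moments of orders $1,\dots,n$. Then $|1-\hat\varrho(\zeta)|^2\leq C|\zeta|^{n-1}$. For $\lambda\geq1$ let $\phi_\lambda$ be the convolution of $\phi$ with $(\lambda R)^n\varrho(\lambda R\,\cdot)$. By \eqref{high} and \eqref{low},
\[
\|\cT_q[\phi-\phi_\lambda]\|_{L^2(\Bl')}\leq C_\eps\lambda^{(1-n)/2},\qquad
\|\nabla\cT_q[\phi_\lambda]\|_{L^\infty(\Bl')}\leq C_\eps\lambda R .
\]
Summing over the balls gives
\[
I\leq C_\eps\big(\ell+\ell^{-n/2}\lambda^{(1-n)/2}+\lambda\delta\big).
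\]
Choose $\ell$ small, then $\lambda$ large, and then $\delta$ small.
\end{proof}

The last lemma uses the modulus $\Omega$ of one argument to remove a derivative from the other.

\begin{Lemma}\label{L4}
Let $\eps>0$, $0<\delta\leq1$ and $k\geq1$. Suppose that $\|F\|_0$, $\|H\|_{k-1}$ and $\|\partial_1H\|_k$ are finite. Then each of
\[
|\Gamma^+(M;\partial_1H,F)|,\qquad|\Gamma^+(M;F,\partial_1H)|,\qquad|\Gamma^-(M;F,\partial_1H)|
\]
is bounded by
\[
\br\xi^\alpha w_k\Big\{\big(\eps\|F\|_0+C_\eps\Omega(F,\delta)\big)\|\partial_1H\|_k
+C_\eps\frac{\sqrt k}{\delta}\|F\|_0\|H\|_{k-1}\Big\}.
\]
\end{Lemma}
\begin{proof}
For the first term it suffices, by Lemma~\ref{L2}, to estimate $\Gamma_a(\partial_1H,F)$. Fix $\xi$ and put $R=\br\xi$. On the domain of integration $|\xi_*|\leq N$, so Lemma~\ref{L1}(a) gives $w_j(\xi+x)\leq C_\eps w_j(\xi)$ for every $j$. The centers $\xi_0$ of the unit balls covering $S(\xi)$ satisfy $\br{\xi_0}\leq N'R$, where $1\leq N'\leq C_\eps$. Put
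\[
\tau=\frac{\delta}{N'R},\qquad\bar F=\int_0^1F(\cdot+\vartheta\tau e_1)\,d\vartheta .
\]
On each of these balls the $L^1$ norm of $F-\bar F$ is at most $\Omega(F,\delta)$. Thus \eqref{plane} gives
\[
|\Gamma_a(\partial_1H,F-\bar F)(\xi)|\leq C_\eps R^\alpha w_k(\xi)\,\Omega(F,\delta)\|\partial_1H\|_k .
\]

For the remaining part write $x=(x_1,\bar x)$ and $y=(y_1,\bar y)$, and use the coordinates $(x,\bar y)$. Then $y_1=-\bar x\cdot\bar y/x_1$ and $d\Sigma=|x_1|^{-1}dx\,d\bar y$. Integrating by parts in $x_1$,
\[
\Gamma_a(\partial_1H,\bar F)(\xi)=-R^{\alpha+2-n}\int H(\xi+x)
\Big(\partial_{x_1}-\frac{y_1}{x_1}\partial_{y_1}\Big)\Big[\frac{a\,\bar F(\xi+y)}{|x_1|}\Big]dx\,d\bar y .
\]
We have $|\partial_1\bar F|\leq2\|F\|_0/\tau$. On the set \eqref{supp}, $|y_1/x_1|\leq N^2$ and $1/|x_1|\leq N$. By \eqref{Carl} that set has $\Sigma$-measure at most $C_\eps R^{n-2}$. Hence
\[
|\Gamma_a(\partial_1H,\bar F)(\xi)|\leq C_\eps R^\alpha\,\frac R\delta\,w_{k-1}(\xi)\|F\|_0\|H\|_{k-1},
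\]
and Lemma~\ref{L1}(b) completes the estimate. The second term is the first one with $h(z)$ replaced by $h(-z)$.

For the third term split $L(M\partial_1H)$ with the cutoff $\varphi(|u|/\kappa)$. By \eqref{conv} with $\gamma=\alpha-\beta$, the part near $u=0$ is at most $C\kappa^\beta\br\xi^\alpha\|\partial_1H\|_k$. After an integration by parts, the other part is at most $C_\kappa\br\xi^\alpha\|H\|_{k-1}$. Take $\kappa$ small.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Constants may now also depend on $K$, but not on $A,s,\eta$ or $T$. The function $F=f/M$ satisfies $0\leq F\leq K$ and
\begin{equation}\label{eqF}
\partial_tF=\Gamma(M;F,F)=\Gamma^+(M;F,F)-F\,L(f).
\end{equation}
By the Leibniz rule and Lemma~\ref{L1}(a),(c), hypothesis \eqref{hyp} implies
\begin{equation}\label{F0}
\|\partial^\nu F_0\|_k\leq K(C_1A)^k(k!)^s,\qquad\nu\leq\eta,\quad k=|\nu|,
\end{equation}
with $C_1\geq1$. The same computation turns a bound of this form for $F(t)$ into \eqref{concl}.

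\begin{Lemma}\label{L5}
There is $c_0>0$ with $L(f)\geq c_0\br\xi^\alpha$. If $\eta_1\geq1$, then
\[
\sup_{0\leq t<T}\Omega(F(t),\delta)\leq C\big(A\delta+\delta^\beta+\omega(\delta)\big).
\]
\end{Lemma}
\begin{proof}
Since $f\leq KM$ has unit mass, there are constants $\rho,d>0$ such that $\{\xi_*:|\xi_*|\leq\rho,\ |u|\geq d\}$ carries at least half of the mass. On this set $|u|$ is comparable to $\br\xi$, which gives the lower bound. Next, the inequality $|a^\alpha-b^\alpha|\leq C|a-b|^\beta(a^{\alpha-\beta}+b^{\alpha-\beta})$ for $a,b>0$, together with \eqref{conv}, gives
\[
|L(f)(\xi+z)-L(f)(\xi)|\leq C|z|^\beta\br\xi^\alpha,\qquad|z|\leq1 .
\]
Let $W(t',t)=\exp(-\int_{t'}^tL(f))$. By \eqref{eqF},
\[
F(t)=W(0,t)F_0+\int_0^t\big[\br\xi^\alpha W(t',t)\big]\big[\br\xi^{-\alpha}\Gamma^+(M;F,F)(t')\big]dt' .
\]
On $\Bl(\xi_0,2)$, with $R=\br{\xi_0}$, the first bracket is at most $CR^\alpha e^{-cR^\alpha(t-t')}$. After decreasing $c$, its increments over distances at most $\delta$ obey the same bound multiplied by $\delta^\beta$. This majorant has integral at most $C$ in $t'$. The second bracket is bounded by \eqref{basic}, and its increments are controlled by Lemma~\ref{L3}. Finally, $W(0,t)\leq1$ has increments at most $C\delta^\beta$, and $\Omega(F_0,\delta)\leq CA\delta$ by \eqref{F0}.
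\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For $0\leq k\leq|\eta|$ set
\[
Y_k=\frac1{k!}\max_{\nu\leq\eta,\,|\nu|=k}\ \sup_{0\leq t<T}\|\partial^\nu F(t)\|_k .
\]
We have $Y_0\leq K$. We show by induction that the derivatives exist and that
\begin{equation}\label{rec}
Y_k\leq C\Big((C_1A)^k(k!)^{s-1}+AY_{k-1}+\sum_{\substack{j+l\leq k\\ j,l<k}}Y_jY_l\Big).
\end{equation}

Let $\nu\leq\eta$ and $|\nu|=k\geq1$. After relabeling the coordinates, $\nu=\mu+e_1$. Put $G=\partial^\mu F$. By translation invariance and the induction hypothesis,
\begin{equation}\label{Leib}
\partial_tG=\sum_{\mu^0+\mu^1+\mu^2=\mu}\frac{\mu!}{\mu^0!\,\mu^1!\,\mu^2!}\,
\Gamma(\partial^{\mu^0}M;\partial^{\mu^1}F,\partial^{\mu^2}F).
\end{equation}
We do not yet know that $\|\partial_1G\|_k$ is finite, so we use difference quotients. Let $\mathsf t$ be translation by $\tau e_1$ and let $D=(\mathsf t-1)/\tau$. By Lemma~\ref{L1}(b) we may take $\tau\in(0,1]$ so small that $w_j(\xi+z)\leq2w_j(\xi)$ for $j\leq k$ and $|z|\leq\tau$. Then
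\[
Z:=\sup_{0\leq t<T}\|DG(t)\|_k\leq3\tau^{-1}(k-1)!\,Y_{k-1}<\infty .
\]
Apply $D$ to \eqref{Leib}, using
\[
D\Gamma(m;F_1,F_2)=\Gamma(m;DF_1,F_2)+\Gamma(m;\mathsf tF_1,DF_2)+\Gamma(Dm;\mathsf tF_1,\mathsf tF_2).
\]
Collecting the terms that contain $DG$, we get
\begin{equation}\label{eqD}
\partial_tDG+L(f)\,DG=\Gamma^+(M;DG,F)+\Gamma(M;\mathsf tF,DG)+\mathcal E .
\end{equation}
In a term of $\mathcal E$ the three arguments carry $i$, $j$ and $l$ derivatives or differences, where $i+j+l=k$ and $j,l<k$. All the multi-indices involved are at most $\nu$. For given $(i,j,l)$ the coefficients add up to $k!/(i!\,j!\,l!)$. Thus \eqref{basic} and Lemma~\ref{L1}(c) give
\[
|\mathcal E|\leq Ck!\,\br\xi^\alpha w_k\sum_{j+l\leq k,\ j,l<k}Y_jY_l .
\]

To the other terms on the right of \eqref{eqD} we apply Lemma~\ref{L4} with $H=\int_0^1G(\cdot+\vartheta\tau e_1)\,d\vartheta$. Here $\partial_1H=DG$ and $\|H\|_{k-1}\leq2(k-1)!\,Y_{k-1}$. Also $\Omega(\mathsf tF,\delta)\leq\Omega(F,2\delta)$ for $\delta\leq\frac12$. Take $\eps=c_0/(12K)$. By Lemma~\ref{L5} there is a constant $\delta_0>0$ such that $\delta=\delta_0/A$ satisfies $3C_\eps\Omega(F(t),2\delta)\leq c_0/4$ for all $t$. The right side of \eqref{eqD} is then bounded in absolute value by
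\[
\br\xi^\alpha w_k\Big(\frac{c_0}2Z+Ck!\,AY_{k-1}+Ck!\sum Y_jY_l\Big).
\]
Since $L(f)\geq c_0\br\xi^\alpha$, Duhamel's formula gives
\[
Z\leq2\|\partial^\nu F_0\|_k+\frac Z2+Ck!\Big(AY_{k-1}+\sum Y_jY_l\Big).
\]
We absorb $Z/2$ and obtain a bound independent of $\tau$. Letting $\tau\to0$ shows that $\partial^\nu F(t)$ exists, and proves \eqref{rec}.

It remains to solve the recursion. Put $z_k=Y_k/((C_1A)^k(k!)^{s-1})$. As $s\geq1$ and $j!\,l!\leq k!$,
\[
z_k\leq C\Big(1+\sum_{1\leq j<k}z_j+\sum_{j,l\geq1,\ j+l\leq k}z_jz_l\Big).
\]
Suppose that $z_j\leq\Lambda^{j-1/2}/j^2$ for $1\leq j<k$, where $\Lambda\geq2$. We have $\sum_{j+l=m}(jl)^{-2}\leq Cm^{-2}$ and $\sum_{m\leq k}\Lambda^mm^{-2}\leq C\Lambda^kk^{-2}$, with absolute constants. Hence $z_k\leq C_2\Lambda^{k-1}/k^2$, with $C_2$ independent of $k$ and $\Lambda$. The choice $\Lambda=\max\{2,C_2^2\}$ closes the induction. Thus $\|\partial^\nu F(t)\|_k\leq(\Lambda C_1A)^k(k!)^s$ for $k\geq1$, and \eqref{concl} follows.
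\end{proof}

\section{Admissible exponents: proof of Theorem \ref{T2}}

Here $0\leq\alpha\leq2$. If $f$ is a solution, so is $\lambda^nf(\lambda^{-\alpha}t,\lambda\xi)$, and the theorem is invariant under this scaling. Moreover $Q^+(g,g)$ depends on $h$ only through $h(z)+h(-z)$. We may therefore take $h$ even, or supported in $[0,1]$, as convenient.

For part (a) we scale to $r=1$ and write $M=M_1$ and $\psi=e^{2|\xi|^2}$. Split
\[
Q^+(M,g)=I_{\rm far}(g)+I_{\rm near}(g)
\]
according to whether $|y|\geq1/\br\xi$ or $|y|<1/\br\xi$. The following estimate is a variant of the weighted bound for the gain operator in \cite{GPV}.

\begin{Lemma}\label{L6}
There is a bounded function $\gamma_1$, depending only on $n,\alpha,h$ and tending to $0$ at infinity, such that for $g\geq0$
\[
I_{\rm far}(g)\leq\gamma_1(|\xi|)\br\xi^\alpha M\int g\psi,\qquad
\int I_{\rm near}(g)\,\psi\leq C\int g\psi\br\xi^\alpha .
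\]
\end{Lemma}
\begin{proof}
In $I_{\rm near}$ we have $\psi(\xi)\leq e^4\psi(\xi'_*)$. Exchanging pre- and post-collisional variables gives the second bound.

For the first, write $M'g'_*=MM_*(g/M)'_*$. If $|y|\geq1/\br\xi$, then
\begin{equation}\label{far}
\br\xi\leq4|y|\br{\xi'_*}^2,
\end{equation}
because either $|y|\geq\br\xi/2$ or $\br{\xi'_*}\geq\br\xi/2$. It follows that $M_*|u|^\alpha(|u|/|y|)^n\leq C\br\xi^\alpha\br{\xi'_*}^{2n}$. By \eqref{cv},
\[
I_{\rm far}(g)\leq C\|h\|\br\xi^\alpha M\int g\psi,
\]
with $C$ independent of $h$. By approximation we may thus assume that $h$ is bounded. Then \eqref{Carl}, the inequality $|u|\geq|y|$ and \eqref{far} give
\[
I_{\rm far}(g)\leq C\br\xi^\alpha M\int_{|y|\geq1/\br\xi}\frac{(g/M)(\xi+y)}{|y|^{n-1}}\,dy
\leq C\br\xi^{\alpha+1-n}M\int g\psi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
\emph{Step 1: approximation from below.} For $\rho>0$ let $v_{\rho,0}=0$ and
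\[
(\partial_t+L(f))v_{\rho,m+1}=\one_{|\xi|\leq\rho}\,Q^+(v_{\rho,m},v_{\rho,m}),\qquad
v_{\rho,m+1}(0)=\one_{|\xi|\leq\rho}f_0 .
\]
These functions increase with $m$ and $\rho$ and stay below $f$. Put $v_\rho=\lim_mv_{\rho,m}$ and $v=\lim_\rho v_\rho$. Then $\partial_tv=Q(v,v)-vL(f-v)$, so
\[
\int(f-v)(t)\br\xi^2\leq C\int_0^t\Big(\int f\br\xi^4\Big)\Big(\int(f-v)\br\xi^2\Big)dt' .
\]
By Gronwall's lemma, $v=f$.

\emph{Step 2: the excess over a Maxwellian.} We claim that, for small $\eps_*$,
\begin{equation}\label{excess}
\int(f(t)-\eps_*M)_+\,\psi\,d\xi\leq3,\qquad t\geq0 .
\end{equation}
Take $h$ even. In this step constants depend only on $n,\alpha,h$. By \eqref{crit} the energy is at most $C\eps_*$. So half of the mass lies in the unit ball, and $L(f)\geq c\br\xi^\alpha$ for $|\xi|\geq2$.

Let $g=(v_\rho-\eps_*M)_+$ and $\Phi=\int g\psi$. The function $\Phi$ is locally absolutely continuous, and $\Phi(0)\leq2$. From $v_\rho\leq g+\eps_*M$ we obtain
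\begin{multline}\label{eqg}
\partial_tg\leq Q^+(g,g)-gL(f)+2\eps_*I_{\rm near}(g)\\
+\eps_*\big[2I_{\rm far}(g)+\eps_*ML(M)-ML(f)\big]_+ .
\end{multline}
Consider a time at which $3\leq\Phi\leq4$. Let $X\geq2$ be large, and let $\eps_*$ be small depending on $X$. By Lemma~\ref{L6} the last term in \eqref{eqg} vanishes for $|\xi|>X$ and is at most $C_X\eps_*$ elsewhere. Also
\[
\int_{|\xi|\leq X}g\psi\br\xi^\alpha\leq\int f\,(1+C_X|\xi|^2)\leq2,
\qquad\text{so}\qquad J:=\int_{|\xi|>X}g\psi\br\xi^\alpha\geq1 .
\]

Put $E_2=|\xi|^2+|\xi_*|^2$. Then $|\xi'|^2\leq E_2(1+|e\cdot\sigma|)/2$, where $e$ is the direction of $\xi+\xi_*$. Averaging over $\sigma$ as in \cite{Bo,BGP}, we find for $E_2>X^2$
\[
\int\psi'h\,d\sigma\leq\gamma_2(X)\,\psi\psi_*,\qquad
\gamma_2(X)=\sup_{|e|=|e'|=1}\int e^{-X^2(1-|e\cdot\sigma|)}h(e'\cdot\sigma)\,d\sigma .
\]
Since $h$ is integrable, $\gamma_2(X)\to0$ as $X\to\infty$. For $E_2\leq X^2$ we use $\psi'\leq1+C_XE_2$ and $g\leq f$. Together these give
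\[
\int Q^+(g,g)\psi\leq\int_{|\xi|\leq X}g\psi L(f)+C_X\eps_*+C\gamma_2(X)J .
\]
Multiplying \eqref{eqg} by $\psi$ and integrating,
\[
\Phi'\leq C_X\eps_*+\big(C\gamma_2(X)+C\eps_*-c\big)J<0 .
\]
Hence $\Phi$ never exceeds $3$. Letting $\rho\to\infty$ proves \eqref{excess}.

\emph{Step 3: the pointwise bound.} Constants may now depend on $f_0$. By the entropy bound, the functions $f(t)$ are uniformly integrable. As in Lemma~\ref{L5}, this and the energy bound give $L(f)\geq c_0\br\xi^\alpha$. Put $g_\Lambda=(f-\Lambda M)_+$. By \eqref{excess} and uniform integrability, $\|g_1/M\|_{L^1}\leq3$ and
\[
\sup_{t\geq0}\|g_\Lambda/M\|_{L^1}\to0\qquad(\Lambda\to\infty).
\]

Take $h$ supported in $[0,1]$, so that $|y|\geq|u|/\sqrt2$. As in \cite{AGT}, separate the grazing collisions: $h=h_1+h_2$ with $h_1=h\one_{z>1-\kappa}$, and correspondingly $Q^+=Q_1^++Q_2^+$. On the support of $h_2$ we have $|x|\geq|u|\sqrt{\kappa/2}$. Let $0\leq v\leq f$ with $V=\|v/M\|_{L^\infty}<\infty$. Then
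\[
Q^+(v,v)\leq V\,Q_1^+(M,M+g_1)+V\,Q_2^+(M,g_\Lambda)+\Lambda\,Q_2^+(M+g_1,M).
\]
Using $M'M'_*=MM_*$, the bound $M_*|u|^\alpha\leq C\br\xi^\alpha$ and \eqref{cv}, we get
\[
Q^+(v,v)\leq\br\xi^\alpha M\Big(CV\big(\|h_1\|+\|g_\Lambda/M\|_{L^1}\big)+C_\kappa\Lambda\Big).
\]
Fix $\kappa$ and $\Lambda$ so that the coefficient of $V$ is at most $c_0/2$. The numbers $V_m=\sup_t\|v_{\rho,m}/M\|_{L^\infty}$ then satisfy
\[
V_{m+1}\leq\|f_0/M\|_{L^\infty}+\tfrac12V_m+C .
\]
They are bounded uniformly in $m$ and $\rho$, and Step 1 concludes the proof.
\end{proof}

For part (b) we adapt to masses of sets the spreading argument that Pulvirenti and Wennberg \cite{PW} used for Maxwellian lower bounds.

\begin{Lemma}\label{L7}
Under the assumptions of Theorem~\ref{T2}(b), let $r$ be admissible and $E=\int f_0|\xi|^2$. For $R\geq\sqrt E$,
\[
\mathcal P(R):=\iint_{|\xi|,|\xi_*|\leq4R,\ |u|\geq R/2}f_0(\xi)f_0(\xi_*)\,d\xi d\xi_*\leq Ce^{-crR^2},
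\]
where $c,C>0$ depend only on $n,\alpha,h_0$.
\end{Lemma}
\begin{proof}
Take $h$ even, so that $h\geq h_0/2$, and scale to $R=1$. Then $L(f)\leq C\br\xi^2$. Assume $\mathcal P=\mathcal P(1)>0$ and let $d=10^{-3}$. By a finite covering there are $a,b$ with $|a|,|b|\leq4$ and $|a-b|\geq2/5$ such that the product of the masses of $f_0$ in $\Bl(a,d)$ and $\Bl(b,d)$ is at least $c\mathcal P$. Set
\[
\xi_0=\frac{a+b}2,\quad R_j=2^{j/2}\Big(\frac{|a-b|}2+2d\Big),\quad
\vartheta_j=\frac34+\frac{2^{-j}}8,\quad t_j=3-2^{1-j},
\]
and
\[
S_j(e)=\{|\xi-\xi_0|\leq R_j,\ (\xi-\xi_0)\cdot e\geq\vartheta_jR_j\},\qquad
q_j=\inf_{|e|=1}\int_{S_j(e)}f(t_j).
\]
If $\xi\in\Bl(a,d)$ and $\xi_*\in\Bl(b,d)$, then $|\xi'-\xi_0-\frac12|a-b|\sigma|\leq2d$. So $\xi'\in S_0(e)$ whenever $\sigma\cdot e\geq0.9$. Duhamel's formula on $[0,1]$ gives $q_0\geq c\mathcal P$.

Given $e$, choose a unit vector $e^\perp\perp e$ and put $e_\pm=(e\pm e^\perp)/\sqrt2$. Let $\xi\in S_j(e_+)$ and $\xi_*\in S_j(e_-)$. Then $|u|\geq u\cdot e_+\geq\frac14(3-\sqrt7)R_j$, and $|\xi'-\xi_0|\leq R_{j+1}$ by conservation of energy. Moreover
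\begin{align*}
(\xi'-\xi_0)\cdot e&\geq\tfrac12(\xi+\xi_*-2\xi_0)\cdot e+\tfrac12u\cdot e^\perp-\tfrac12|u|(1-\sigma\cdot e)\\
&\geq R_{j+1}\big(\vartheta_j-(1-\sigma\cdot e)\big).
\end{align*}
Thus $\xi'\in S_{j+1}(e)$ if $1-\sigma\cdot e\leq2^{-j-4}$. This cap has measure at least $c2^{-j(n-1)/2}$. On the sets involved $L(f)\leq C2^j$, while $t_{j+1}-t_j=2^{-j}$. So the loss term costs only a constant factor on $[t_j,t_{j+1}]$, and Duhamel's formula gives
\[
q_{j+1}\geq c\,2^{-nj}q_j^2 .
\]
It follows that $2^{-j}\log q_j\geq\log\mathcal P-C$ for all $j$. On the other hand, a bound $f\leq KM_r$ gives $\limsup_j2^{-j}\log q_j\leq-\frac9{16}rR_0^2$, whatever the value of $K$. Since $R_0\geq1/5$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
For $R\geq\sqrt E$ the ball $|\xi|\leq3R/2$ carries at least half of the mass of $f_0$. Hence $\int_{2R\leq|\xi|\leq4R}f_0\leq2\mathcal P(R)$. Summing Lemma~\ref{L7} over $R=2^i\sqrt E$, $i\geq0$, we find $c'>0$ with
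\begin{equation}\label{tail}
\int_{|\xi|\geq2\sqrt E}f_0|\xi|^2e^{c'r|\xi|^2}d\xi\leq C/r .
\end{equation}

We claim that $E\leq C/r$. This follows from \eqref{tail} if half of the energy lies outside the ball $|\xi|\leq4\sqrt E$. Otherwise the restriction of $f_0$ to that ball has mass at least $15/16$, energy at least $E/2$, and momentum of size at most $\sqrt E/4$. Consequently
\[
\tfrac{13}{16}E\leq\iint_{|\xi|,|\xi_*|\leq4\sqrt E}f_0(\xi)f_0(\xi_*)|u|^2\,d\xi d\xi_*
\leq\tfrac14E+64E\,\mathcal P(\sqrt E).
\]
So $\mathcal P(\sqrt E)\geq c$, and Lemma~\ref{L7} gives the claim.

Thus \eqref{tail} holds with the integral taken over $\R^n$. Since $e^z\leq1+ze^z$, we obtain $\int f_0e^{c''r|\xi|^2}\leq2$ for a small constant $c''>0$. This means that $\Theta\leq1/(c''r)$.
\end{proof}

\section{Sharpness of the constants: proof of Theorem \ref{T3}}

Let $0<\alpha\leq1$ and $\cM=\pi^{-n/2}e^{-|\xi|^2}$. The linearized operator is
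\[
\mathcal Lg=-L_0g+\mathcal Kg,\qquad L_0=L(\cM),\qquad
\mathcal Kg=Q^+(\cM,g)+Q^+(g,\cM)-\cM L(g).
\]
The obstruction to better estimates is that the collision frequency $L_0$ has negative real part at some complex velocities. We first turn this into a statement about $\mathcal L$, and then pass to the nonlinear equation.

We identify a radial function $g$ with the even function $z\mapsto g(ze_1)$, and fix $b=1/(8n+24)$. For $\rho>0$ and $\gamma\in\{0,\alpha\}$, let $X_\gamma$ be the space of even functions that are continuous on the strip $|\operatorname{Im}z|\leq\rho$, holomorphic inside, and such that
\[
(z^2+4\rho^2)^{-\gamma/2}e^{bz^2}g(z)
\]
tends to zero at infinity. The supremum of the modulus of this expression is the norm.

\begin{Lemma}\label{L8}
For every $\rho>0$ the operator $\mathcal K:X_0\to X_\alpha$ is compact, and the functions $z^{2j}e^{-z^2}$, $j\geq0$, span a dense subspace of $X_\alpha$.
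\end{Lemma}
\begin{proof}
For $\xi\in\mathbb C^n$ we have $|\operatorname{Im}\sqrt{\xi\cdot\xi}|\leq|\operatorname{Im}\xi|$. So $g\in X_0$ extends to the tube $|\operatorname{Im}\xi|\leq\rho$, where $|g(\xi)|\leq C\|g\|_{X_0}M_b(\operatorname{Re}\xi)$. Write $\mathcal Kg$ as an integral over $(u,\sigma)$ by means of \eqref{xy}. This extends $\mathcal Kg$ holomorphically to the strip and continuously to its closure, with
\[
|\mathcal Kg(z)|\leq C\|g\|_{X_0}(1+|z|)^\alpha|e^{-bz^2}| .
\]
By the Phragm\'en--Lindel\"of theorems and evenness, it suffices to check decay and compactness on the line $z=\tau+i\rho$. There
\[
\mathcal Kg(z)=M_b(\tau e_1)\big[\Gamma^+(M_b;\Phi,G)+\Gamma^+(M_b;G,\Phi)-\Phi L(M_bG)\big](\tau e_1).
\]
Here $\Phi=\cM(\cdot+i\rho e_1)/M_b$ is a fixed Schwartz function, and $G=g(\cdot+i\rho e_1)/M_b$ is bounded by $C\|g\|_{X_0}$.

We claim that each term in the bracket, divided by $\br\xi^\alpha$, is a compact operator in $G$ from $L^\infty$ to $C_0(\R^n)$. For the last term this follows at once from the Arzel\`a--Ascoli theorem. By Lemma~\ref{L2} with $r=b$, and by symmetry, it remains to consider $\br\xi^{-\alpha}\Gamma_a(\Phi,G)$. In \eqref{plane} the kernel acting on $G$ is continuous in $(\xi,q)$ and supported in $q\in S(\xi)$, which gives local equicontinuity. Formula \eqref{plane} with $x$ and $y$ exchanged bounds the same function by $C_\eps\br\xi^{1-n}\|\Phi\|_{L^1}\|G\|_{L^\infty}$. The claim follows, again by the Arzel\`a--Ascoli theorem.

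We turn to density. Multiplication by $e^{-\kappa z^2}$ with $\kappa\to0$ shows that $X_0$ is dense in $X_\alpha$. Let $\mathcal A$ be the space of functions that are continuous on the strip, holomorphic inside, and vanish at infinity. Taking even parts, it suffices to show that the functions $z^je^{-cz^2}$, with $c=1-b$, span a dense subspace of $\mathcal A$.

Let a finite measure $\mathfrak m$ on the strip annihilate these functions. The entire function $a\mapsto\int e^{-c(z-a)^2}d\mathfrak m(z)$ vanishes to infinite order at $0$, hence identically. Its Fourier transform in $a\in\R$ gives $\int e^{i\zeta z}d\mathfrak m(z)=0$ for real $\zeta$. By Fourier inversion, $\mathfrak m$ annihilates $e^{-\kappa(z-a)^2}$ for all $\kappa>0$ and $a\in\R$. For $G\in\mathcal A$, a shift of contour gives
\[
\sqrt{\kappa/\pi}\int_\R G(a)e^{-\kappa(z-a)^2}da=\sqrt{\kappa/\pi}\int_\R G(z+a)e^{-\kappa a^2}da ,
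\]
and this tends to $G(z)$ uniformly as $\kappa\to\infty$. So $\mathfrak m$ annihilates $\mathcal A$, and the Hahn--Banach theorem applies.
\end{proof}

\begin{Lemma}\label{L9}
There are $\rho>0$, $\lambda\in\mathbb C$ with $\operatorname{Re}\lambda>0$, and a real polynomial $p$ in $|\xi|^2$ such that $p\cM\notin(\lambda-\mathcal L)X_0$. The polynomial has positive leading coefficient and is orthogonal to $1$ and $|\xi|^2$ in $L^2(\cM)$.
\end{Lemma}
\begin{proof}
The function $L_0$ is entire, with
\[
L_0(\tau+i\tau')=\int\cM(\xi_*+i\tau'e_1)\,|\tau e_1-\xi_*|^\alpha d\xi_* .
\]
Since $\int\cM(\xi_*+i\tau'e_1)\,d\xi_*=1$, we have $L_0(z)/|\operatorname{Re}z|^\alpha\to1$ at infinity in every strip. In particular $L_0$ is not constant. By Liouville's theorem there is $z_0$ with $\operatorname{Re}L_0(z_0)<0$. Let $\lambda=-L_0(z_0)$, and choose $\rho>|\operatorname{Im}z_0|$ so that $\lambda+L_0$ has no zero on the boundary of the strip.

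The function $\lambda+L_0$ has finitely many zeros in the strip, and $z_0$ is one of them. Multiplication by it is injective from $X_0$ to $X_\alpha$. Its range consists of the functions vanishing at these zeros with the corresponding multiplicities. It is therefore a Fredholm operator of negative index. By Lemma~\ref{L8} the same is true of $\lambda-\mathcal L$, whose range is thus a proper closed subspace of $X_\alpha$.

Let $p_j$ be the monic polynomials of degree $j$ in $|\xi|^2$ that are orthogonal in $L^2(\cM)$. By density, some $p_j\cM$ lies outside this range. Since $\mathcal L(p_0\cM)=\mathcal L(p_1\cM)=0$, we must have $j\geq2$. Take $p=p_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{Step 1: a holomorphic family of solutions.} Let $\mathcal H$ be the space of complex radial functions in $L^2(\cM)$ orthogonal to $1$ and $|\xi|^2$, and let $\mathcal V=\mathcal H\cap L^2(\br\xi^\alpha\cM)$. For $f=\cM(1+\phi)$ the equation reads
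\[
\partial_t\phi=\mathsf L\phi+\mathsf N(\phi,\phi),
\]
where $\mathsf L\phi=\cM^{-1}\mathcal L(\cM\phi)$ and $\mathsf N$ is the symmetrization of $\Gamma(\cM;\cdot,\cdot)$. The Cauchy--Schwarz inequality for the measure $\cM\cM_*B\,d\sigma d\xi_*d\xi$ gives
\[
\|\mathsf N(\phi,\psi)\|_{\mathcal V'}\leq C\big(\|\phi\|_{\mathcal V}\|\psi\|_{\mathcal H}+\|\phi\|_{\mathcal H}\|\psi\|_{\mathcal V}\big),
\]
and shows that $\mathsf L:\mathcal V\to\mathcal V'$ is bounded. By Theorem~\ref{TB}, $-\mathsf L$ is coercive on $\mathcal V$.

Let $\mathcal Y=C_b(\R_+;\mathcal H)\cap L^2(\R_+;\mathcal V)$. By the energy estimate, the linear problem with datum in $\mathcal H$ and source in $L^2(\R_+;\mathcal V')$ has a bounded solution operator into $\mathcal Y$. Also $\mathsf N:\mathcal Y\times\mathcal Y\to L^2(\R_+;\mathcal V')$ is bounded. The contraction principle gives $\eps_0>0$ and solutions $\phi_\eps\in\mathcal Y$ with $\phi_\eps(0)=\eps p$ and $\|\phi_\eps\|_{\mathcal Y}\leq1$, holomorphic in the complex disc $|\eps|<256\eps_0$. Put $f_\eps=\cM(1+\phi_\eps)$. The function $g_1=\partial_\eps f_\eps|_{\eps=0}$ is bounded in $L^2(\cM^{-1})$ for $t\geq0$, and
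\[
\partial_tg_1=\mathcal Lg_1,\qquad g_1(0)=p\cM .
\]

Decrease $\eps_0$ so that $1+\eps p>0$ for $\eps\in[0,\eps_0]$. For these $\eps$, $f_\eps$ coincides with the nonnegative solution of Theorem~\ref{TA}. Indeed, both have a bounded Gaussian moment, the latter by Theorem~\ref{T2}(a). Their $L^1$ distance $d(t)$ therefore satisfies $d'\leq CRd+Ce^{-cR^2}$ for every $R\geq1$. Gronwall's lemma and $R\to\infty$ give $d=0$.

\emph{Step 2: passing to the linearized equation.} Suppose that the upper limit in Theorem~\ref{T3} is zero for every $f_\eps$ with $\eps\in[0,\eps_0]$. Fix $\kappa>0$. Since $f_\eps$ is radial,
\[
N(\eps):=\sup_{t,\zeta}e^{2\kappa|\zeta|}|\hat f_\eps(t,\zeta)|
\leq\sum_{k\geq0}\frac{(2\kappa)^k}{k!}\sup_t\|\partial_1^kf_\eps(t)\|_{L^1}<\infty ,
\]
where each term is finite by Corollary~\ref{C1}. The sets $\{\eps:N(\eps)\leq j\}$ are closed and increase to $[0,\eps_0]$. So $N$ is bounded on a closed set $S$ of measure at least $\eps_0/2$.

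For fixed $t$ and $\zeta$, the function $U(\eps)=\hat f_\eps(t,\zeta)$ is holomorphic and bounded by $2$ for $|\eps|<256\eps_0$. On $[0,\eps_0]$ it differs from its Taylor polynomial of degree $m\geq1$ by at most $256^{-m}$. By \eqref{Remez},
\[
|U'(0)|\leq C\,16^m\big(\sup_S|U|+256^{-m}\big).
\]
Choosing $m$ with $256^{-m}$ comparable to $e^{-2\kappa|\zeta|}$, we find
\[
|\hat g_1(t,\zeta)|\leq C_\kappa e^{-\kappa|\zeta|}\qquad\text{for all }t\geq0,\ \zeta\in\R^n,\ \kappa>0 .
\]

\emph{Step 3: the contradiction.} With $\lambda$ and $\rho$ from Lemma~\ref{L9}, let $g=\int_0^\infty e^{-\lambda t}g_1(t)\,dt$. This radial function lies in $L^2(\cM^{-1})$ and solves $(\lambda-\mathcal L)g=p\cM$ on $\R^n$. By Step 2 it is entire, bounded on every strip, and Lipschitz on $\R^n$. Hence
\[
|g(\xi)|^{n+2}\leq C\int_{\Bl(\xi,1)}|g|^2\leq Ce^{-(|\xi|-1)^2},
\]
so that $|g|\leq Ce^{-8b|\xi|^2}$ on $\R^n$.

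Fix $\tau\in\R$. The function $g(z)e^{-8b(z-\tau)^2}$ is bounded on $0\leq\operatorname{Im}z\leq2\rho$, uniformly in $\tau$. On the real axis it is at most $Ce^{-4b\tau^2}$ in modulus. The three lines theorem gives $|g(\tau+i\tau')|\leq Ce^{-2b\tau^2}$ for $0\leq\tau'\leq\rho$. By evenness, $g\in X_0$. The identity $(\lambda-\mathcal L)g=p\cM$ extends to the strip, contradicting Lemma~\ref{L9}. So the theorem holds with $f_0=(1+\eps p)\cM$ for some $\eps\in(0,\eps_0]$.
\end{proof}

\appendix
\section{Classical facts used in the proofs}

\begin{Theorem}[\cite{Ar,MW}; see also \cite{AGT}]\label{TA}
Let $0\leq\alpha\leq2$, and let $f_0\geq0$ have finite mass and energy. Then \eqref{BE} has a unique global nonnegative solution that conserves mass, momentum and energy. Polynomial moments that are initially finite stay bounded on bounded time intervals. If $f_0$ has finite entropy, then $\int f(t)\log f(t)\leq\int f_0\log f_0$.
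\end{Theorem}

\begin{Theorem}\label{TB}
Let $0<\alpha\leq1$. There is $c>0$ such that, for every $\phi\in L^2(\br\xi^\alpha\cM)$ orthogonal to $1,\xi_1,\dots,\xi_n,|\xi|^2$ in $L^2(\cM)$,
\[
\frac14\iiint\cM\cM_*B\,|\phi'+\phi'_*-\phi-\phi_*|^2\,d\sigma d\xi_*d\xi
\geq c\int|\phi|^2\br\xi^\alpha\cM\,d\xi .
\]
\end{Theorem}
For constant $h$ this is \cite[Theorem 1.1]{Mo}. The general case reduces to it as follows. Convolution with $h$ is a compact self-adjoint operator on $L^2(S^{n-1})$. By the Funk--Hecke formula, its eigenvalues on nonconstant spherical harmonics are less than $1$. Hence
\[
\iint h(e\cdot\sigma)|\Psi(\sigma)-\Psi(e)|^2d\sigma\,de\geq c\iint|\Psi(\sigma)-\Psi(e)|^2d\sigma\,de .
\]
Apply this to $\Psi(\sigma)=\phi'+\phi'_*$, with $\xi+\xi_*$ and $|u|$ fixed.

\medskip
Let $d\Sigma=\delta_0(x\cdot y)\,dx\,dy$, where $\delta_0$ is the Dirac mass. Equivalently, $d\Sigma$ is $|y|^{-1}dy$ times Lebesgue measure on $\{x\perp y\}$. For fixed $\xi$, the Carleman representation (see for instance \cite{GPV}) is the change of variables
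\begin{equation}\label{Carl}
d\sigma\,d\xi_*=2^{n-1}|u|^{2-n}d\Sigma(x,y),\qquad
\hat u\cdot\sigma=\frac{|y|^2-|x|^2}{|x|^2+|y|^2}.
\end{equation}
Since $|y|/|u|$ depends only on $\hat u\cdot\sigma$, polar coordinates and rotation invariance give, for $\phi\geq0$ and any integrable $h\geq0$,
\begin{equation}\label{cv}
\iint\phi(\xi'_*)\Big(\frac{|y|}{|u|}\Big)^nh\,d\sigma d\xi_*=\|h\|\int_{\R^n}\phi .
\end{equation}
The same identity holds with $(\xi',x)$ in place of $(\xi'_*,y)$.

The Radon transform $\mathcal R\psi(\theta,\rho)=\int_{p\cdot\theta=\rho}\psi$ of a bounded function with compact support satisfies the Plancherel identity
\begin{equation}\label{Radon}
\int_{S^{n-1}}\int_\R|\mathcal R\psi|^2d\rho\,d\theta=c_n\int_{\R^n}|\hat\psi(\zeta)|^2|\zeta|^{1-n}d\zeta .
\end{equation}
Finally, let $P$ be a polynomial of degree at most $m$, and let $S\subset[0,\eps_0]$ have measure at least $\eps_0/2$. The inequalities of Markov and Remez \cite{BE} give
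\begin{equation}\label{Remez}
|P'(0)|\leq\frac{2m^2}{\eps_0}\sup_{[0,\eps_0]}|P|\leq\frac{2m^2}{\eps_0}\,8^m\sup_S|P| .
\end{equation}

\end{document}
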